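\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,hyperref}
\usepackage[margin=2.3cm]{geometry}
\newcommand{\bp}{\bar M_{\rm Pl}}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\JJ}{\mathbf{J}^2}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\LARGE\bf Resumming the infra-red enhancements\\[2mm] of 4-derivative gravity}\\[8mm]
{\large\bf Abstract}
\end{center}
\begin{quote}
Graviton and ghost radiation in 4-derivative gravity is enhanced by powers of $s/M_{\rm Pl}^2$, and has been conjectured to downgrade super-Planckian collisions to Planckian ones. We sum these powers to all loops, for generic processes among massive particles and with the Feynman prescription. They form a soft exponential that is cut off at the ghost mass, and no downgrade occurs. The Born rate is recovered if ghosts are counted with their negative norm, and is exceeded if they are counted positively or omitted. At tree level we show that the norm-weighted enhancement also cancels for any number of hard quanta. For massless conformal scalars we compute all one-loop infra-red logarithms for any number of legs, finding a dipole formula in which conformal generators play the role of colour.
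\end{quote}

\tableofcontents

\section{Introduction}
Terms quadratic in the curvature make gravity renormalizable~\cite{Stelle}. In the notation of~\cite{agravity} the theory has two dimensionless couplings $f_0$ and $f_2$, and its spin-2 propagator is proportional to
\beq
\frac{f_2^2}{k^2(M_2^2-k^2)}=\frac{2}{\bp^2}\bigg[\frac1{k^2}-\frac1{k^2-M_2^2}\bigg].
\eeq
The left side is controlled by a small coupling, while each term on the right side couples as strongly as an Einstein graviton. The two poles are the graviton $g$ and the ghost $g_2$. Together with a scalar $g_0$ they form the `gravi-ghost'.

Salvio, Strumia and Veerm\"ae~\cite{SSV} found that each emitted gravi-ghost enhances a tree-level rate by $f_2^2s/M_2^2\sim s/\bp^2$, and called this `ghostrahlung'. They showed that real and virtual soft effects cancel at first order, but noted that the enhancement extends beyond the soft region. They conjectured that, once resummed, it radiates away the super-Planckian energy and brings cross sections within unitarity bounds.

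Later results are partial. Explicit computations showed that the growth of $2\to2$ cross sections cancels when ghosts are summed with their negative norm~\cite{Holdom21} (see also~\cite{Abe}). A similar cancellation was found for the first-order eikonal correction~\cite{Holdom26}. Ref.~\cite{Strumia26} stressed that virtual gravitons and ghosts cancel while real ones add up if probabilities are positive, and gave partial evidence, for a large number of matter fields, that re-scattering limits the growth. Loops also contain infra-red (IR) logarithms of $M_2$. These were proposed to give a running of the couplings~\cite{Buccio} and were then found to be gauge dependent off-shell~\cite{SSVitti,BDP}. On-shell they have been computed in the spin-0 sector, where they depend on the process~\cite{SSVitti}, and in a scalar model~\cite{Holdom26}.

We here perform the resummation, making two choices.
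\begin{itemize}
\item[1.] We take the \emph{weak limit} $f_{0,2}\to0$ at fixed $\bp$, $f_0/f_2$, matter masses and momenta. This retains all powers of $s/\bp^2$.
\item[2.] We compute amplitudes with the Feynman $i\epsilon$, which makes the theory renormalizable, and give each external ghost a weight $z$ in rates. The indefinite norm is $z=-1$. The positive counting of~\cite{SSV}, where a ghost is seen through its decay products, is $z=+1$. Omitting ghosts is $z=0$.
\end{itemize}
For massive matter we find that the cross section with radiated energy below $\Delta$ is
\beq\label{main}
\sigma(\Delta)\simeq\sigma_0\,\frac{e^{-(1+z)C_2}}{\Gamma\big(1+(1+z)B_2\big)}\bigg(\frac{\Delta}{M_2}\bigg)^{(1+z)B_2}
\qquad\hbox{for}\quad M_{0,2}\ll\Delta\ll\sqrt s .
\eeq
Here $\sigma_0$ is the cross section without gravity, and $B_2>0$ and $C_2$ are computable functions of order $s/\bp^2$, which need not be small. A downgrade would need a suppression such as $(\Delta/\sqrt s)^{B_2}$. This is absent for all three values of $z$.

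The Lee-Wick and fakeon prescriptions~\cite{LW,AP} modify amplitudes above ghost thresholds. We cover them only at first order, in an example where no such threshold is open.

In section~\ref{tree} we treat hard emission at tree level. In section~\ref{loops} we derive the all-loop amplitudes, and in section~\ref{resum} the resummed rates. In section~\ref{massless} we consider massless matter and compute the IR logarithms. Section~\ref{end} contains our conclusions.

\section{Rates for hard gravi-ghost emission}\label{tree}
\subsection{Theory and notations}
The action is
\beq
S=\int d^4x\sqrt{|\det g|}\bigg[\frac{R^2}{6f_0^2}+\frac{\frac13R^2-R_{\mu\nu}^2}{f_2^2}-\frac{\bp^2}{2}R+{\cal L}_{\rm matter}\bigg],
\eeq
with vacuum energy tuned to zero and signature $(+,-,-,-)$. The masses are $M_{0,2}=f_{0,2}\bp/\sqrt2$. We write $f$ and $M$ when the index is irrelevant. The field $h_{\mu\nu}=g_{\mu\nu}-\eta_{\mu\nu}$ couples as $-\frac12h_{\mu\nu}T^{\mu\nu}$ and has propagator $iP$, with~\cite{agravity}
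\beq\label{prop}
P(k)=-\frac{2f_2^2\,\Pi^{(2)}}{k^2(k^2-M_2^2)}+\frac{f_0^2\,\Pi^{(0)}}{k^2(k^2-M_0^2)},
\eeq
\beq
\Pi^{(0)}_{\mu\nu\rho\sigma}=\tfrac13\theta_{\mu\nu}\theta_{\rho\sigma},\qquad
\Pi^{(2)}_{\mu\nu\rho\sigma}=\tfrac12(\theta_{\mu\rho}\theta_{\nu\sigma}+\theta_{\mu\sigma}\theta_{\nu\rho})-\Pi^{(0)}_{\mu\nu\rho\sigma},
\eeq
and $\theta_{\mu\nu}=\eta_{\mu\nu}-k_\mu k_\nu/k^2$. The tensors that multiply the $g$, $g_2$ and $g_0$ poles are
\beq\label{res}
\frac{2}{\bp^2}\big(2\Pi^{(2)}-\Pi^{(0)}\big),\qquad-\frac{4}{\bp^2}\Pi^{(2)},\qquad\frac{2}{\bp^2}\Pi^{(0)} .
\eeq
They are the norm-weighted polarization sums, and they add up to zero.

\subsection{The norm-weighted rate as a contour integral}
Consider a tree-level process with $n$ external gravi-ghosts, incoming or outgoing, with momenta $k_r$. Let $d\sigma_n(z)$ be its cross section summed over their species and polarizations, and let ${\cal A}$ be the amputated amplitude for the fields $h_{\mu\nu}$. We stay at a generic point, where the energies $k_r^0$ do not vanish and no internal line is on-shell for $M=0$.

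The $1/k^2$ in $\theta_{\mu\nu}$ is a gauge artefact. On-shell amplitudes do not change if each index of an external polarization is multiplied by $\delta_\mu^\nu-k_\mu\tau^\nu/(k\cdot\tau)$, where $\tau=(1,0,0,0)$. This replaces $\theta$ by
\beq
\hat\theta_{\mu\nu}=\eta_{\mu\nu}-\frac{k_\mu\tau_\nu+\tau_\mu k_\nu}{k\cdot\tau}+\frac{k_\mu k_\nu}{(k\cdot\tau)^2},
\eeq
which is regular at $k^2=0$. There it equals minus the projector on the two spatial directions orthogonal to $\vec k$, so that the first tensor in eq.~(\ref{res}) is the sum over helicities $\pm2$.

Let $\hat P$ be eq.~(\ref{prop}) with $\theta\to\hat\theta$. Its only poles in $k^2$ are the three simple physical poles. We parametrize the kinematics by $s_r=k_r^2$ and by other variables $y$, such as energies and angles, and call $\varphi(s_r,y)$ the phase-space density divided by the flux. The residue theorem gives
\beq\label{contour}
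\frac{d\sigma_n(-1)}{dy}=\prod_{r=1}^n\oint_{|s_r|=\rho}\frac{ds_r}{2\pi i}\;\varphi\;\bar{\cal A}\cdot\hat P(k_1)\cdots\hat P(k_n)\cdot{\cal A},
\eeq
where $\bar{\cal A}$ is the analytic continuation of ${\cal A}^*$. The radius $\rho$ is independent of $M$. It is chosen small enough that $\varphi$, $\hat\theta$ and ${\cal A}$ are analytic for $|s_r|\le\rho$ and $|M^2|\le\rho/2$.

On the contour each $\hat P$ is of order $f^2$ and is analytic in $M^2$. At fixed $M$, internal gravi-ghost lines scale as $f^2$ and purely gravitational vertices as $1/f^2$. A gravitational sub-tree with $p$ attachments to matter thereby scales as $f^{2(p-1)}$. So ${\cal A}={\cal O}(1)$ if matter is involved, and ${\cal A}={\cal O}(1/f^2)$ otherwise. We conclude that
\beq\label{signed}
d\sigma_n(-1)=\left\{\begin{array}{ll}{\cal O}(f^{2n})&\hbox{with matter},\\ {\cal O}(f^{2n-4})&\hbox{without matter},\end{array}\right.
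\qquad\hbox{and is analytic at }M_{0,2}^2=0 .
\eeq
No power of $s/\bp^2$ survives. This explains the cancellations found in~\cite{Holdom21} for $2\to2$ processes, and extends them to any multiplicity. For $M\to0$ the contour integrals become mass derivatives, as used for 4-derivative scalars in~\cite{scalar}.

\subsection{Other ghost weights}
For generic $z$, the sum over each leg is the contour integral plus $1+z$ times the positive ghost term. The former is ${\cal O}(f^2)$ and the latter is ${\cal O}(1/\bp^2)$. For processes with matter the weak limit then gives
\beq\label{zn}
d\sigma_n(z)=(1+z)^n\,d\sigma_n^{\rm ghost}+{\cal O}(f^2),
\eeq
where $d\sigma_n^{\rm ghost}\ge0$ has ghosts on all $n$ legs.

For Weyl-invariant matter, $d\sigma_n^{\rm ghost}$ tends to the Einstein cross section for $n$ gravitons, taken at order $1/\bp^{2n}$. To see this, note that at $k^2=0$ the ghost polarization sum consists of helicities $\pm2$ and of $\frac16\hat\theta_{\mu\nu}\hat\theta_{\rho\sigma}$, and that $\hat\theta_{\mu\nu}$ is gauge equivalent to $\eta_{\mu\nu}$. The ${\cal O}(f^0)$ amplitude describes matter in the vacuum solution seeded by these plane waves. At $M=0$ this solution is $\Omega^2\bar g_{\mu\nu}$, where $\bar g$ is Ricci flat and $\Box_{\bar g}\Omega=0$: such a metric has vanishing Bach tensor and $R=0$. Weyl-invariant matter does not feel $\Omega$, so only the Einstein solution remains. (The same use of Ricci-flat solutions is known for external gravitons~\cite{Dona}.) The positive counting thus gives $2^n$ times the Einstein rate.

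\section{Amplitudes to all loops}\label{loops}
We now consider a $1\to n$ or $2\to n$ process among matter particles of any spin, with amplitude $A_0\neq0$ in the absence of gravity. All matter is assumed to be massive and stable. A decay is allowed at first order in the coupling that causes it. The momenta $p_i=\eta_im_iu_i$ are all incoming, with $\eta_i=\pm1$ and future-directed velocities $u_i$. They are generic: they avoid thresholds and other Landau singularities, and no proper subset sums to zero. We allow any number of outgoing gravi-ghosts with $k_r\sim M$.

We show that, at each order in $1/\bp$,
\beq\label{allloop}
A=A_0\,e^W\prod_r\tfrac12\epsilon^*_{r\mu\nu}J^{\mu\nu}(k_r)+{\cal O}(f\ln^pf),\qquad
J^{\mu\nu}(k)=\sum_i\frac{p_i^\mu p_i^\nu}{p_i\cdot k},
\eeq
where $W$ is a one-loop quantity and $p$ depends on the order. The error is relative to the size of the leading term. The polarizations are normalized as in eq.~(\ref{res}), without the ghost sign. The derivation uses the standard tools of factorization, namely pinch analysis~\cite{CN} and expansion by regions~\cite{BS}, and has the same level of rigour as its counterparts in Einstein gravity~\cite{Weinberg,soft}.

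\subsection{Singular regions}
Singular terms for $M\to0$ come from configurations that pinch the loop integrals of the massless theory. The Landau equations do not depend on the power of each denominator, so the Coleman-Norton criterion applies unchanged. After shrinking the off-shell lines and deleting those with zero momentum, a pinched diagram must describe a classical process among free particles.

Stable incoming particles cannot split before colliding. After the collision all particles leave one point, and those with different velocities never meet again. Massive particles with equal velocities interact again only at a threshold, which we excluded. A gravi-ghost with non-zero momentum can split collinearly, but it can neither be absorbed by matter nor reach the final state.

The only pinch therefore consists of one hard vertex, the external massive lines, and soft gravi-ghost and Faddeev-Popov lines. In particular, the configuration with small $k^2$ and large $k_\mu$, which enhances real emission, is not pinched in a loop. There are two regions: hard, $k\sim m_i$, and soft, $k\lesssim M$.

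\subsection{Power counting}
Hard sub-diagrams are expanded in $M$ and in the soft momenta. They give local operators, which are generally covariant in the background-field gauge. A connected hard gravitational sub-diagram with $p$ attachments to matter and $\ell$ loops carries $f^{2(p+\ell-1)}$. It is scaleless for $p=0$, and it cannot be hard for $p=1$, $\ell=0$. So it costs at least $f^2$, and the hard vertex is $A_0[1+{\cal O}(f^2)]$.

The soft region is described by the gravitational action and by one heavy field $\psi_i$ for each external line,
\beq\label{heavy}
{\cal L}=\sum_i\psi_i^\dagger\Big(iu_i\cdot\partial-\frac{m_i}{2}u_i^\mu u_i^\nu h_{\mu\nu}\Big)\psi_i+\cdots .
\eeq
Here $m_i$ is the physical mass, and covariance fixes the coupling shown for any spin. We rescale $x=\hat x/M_2$ and $h=f_2\hat h$, so that the soft propagator is of order one. In the weak limit $M_2/m_i\sim f$, and the interactions scale as follows.
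\begin{itemize}
\item[i)] Both the Einstein and the 4-derivative vertices with $q$ gravitational legs scale as $f^{q-2}$, and so do Faddeev-Popov vertices. Hard loops shift the vacuum energy, $\bp^2$ and $1/f^2$, which we fix at their physical values. They also give higher-curvature terms, suppressed by further powers of $M/m_i$.
\item[ii)] An operator $\psi^\dagger\partial^ah^b\psi$ has a coefficient of order $m_i^{1-a}$, and so scales as $(M_2/m_i)^{a-1}f^b\sim f^{a+b-1}$. Only the two terms shown in eq.~(\ref{heavy}) survive. The second has the finite coefficient $m_if_2/2M_2=m_i/\sqrt2\bp$.
\item[iii)] Each extra derivative or $h$ at the hard vertex costs a factor $f$. Contact interactions among heavy lines cost at least $M^2/m_i^2\sim f^2$.
\end{itemize}
No interaction scales as a negative power of $f$. The overlap of the two regions only adds logarithms to the suppressed terms.

What remains for $f\to0$ is a free gravi-ghost coupled linearly to straight world-lines, that is to a classical source. Wick's theorem then gives eq.~(\ref{allloop}), with
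\beq\label{Wint}
W=\frac i8\sum_{ij}\int\frac{d^4k}{(2\pi)^4}\frac{p_i^\mu p_i^\nu\,P_{\mu\nu\rho\sigma}(k)\,p_j^\rho p_j^\sigma}{(p_i\cdot k+i0)(-p_j\cdot k+i0)} .
\eeq
After the on-shell mass subtraction, the denominator of the $i=j$ terms is $-(p_i\cdot k+i0)^2$.

\subsection{The exponent}
The source is conserved, so $\theta_{\mu\nu}$ can be replaced by $\eta_{\mu\nu}$. We regulate the usual soft divergence of the graviton with a mass $\lambda$ in its denominator. Using eq.~(\ref{res}), the three poles $a=g,2,0$ have masses $\mu_a=\lambda,M_2,M_0$, signs $+,-,+$, and numerators proportional to
\beq\label{w}
w_g=\gamma_{ij}^2-\tfrac12,\qquad w_2=\gamma_{ij}^2-\tfrac13,\qquad w_0=\tfrac16,\qquad w_g-w_2+w_0=0,
\eeq
where $\gamma_{ij}=u_i\cdot u_j=\cosh\chi_{ij}$.

Each pole gives a logarithmically divergent integral with the single scale $\mu_a$. Up to its sign it therefore equals $-\frac12{\cal B}_a\ln(\Lambda/\mu_a)$ plus a constant linear in $w_a$, where $\Lambda$ is a cut-off. The coefficient is that of Weinberg's soft divergence~\cite{Weinberg}. Its real part is
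\beq\label{B}
B_a=\frac{1}{4\pi^2\bp^2}\sum_{ij}\eta_i\eta_jm_im_j\,w_a\,\frac{\chi_{ij}}{\sinh\chi_{ij}},
\eeq
and ${\cal B}_a$ is obtained by replacing $\chi_{ij}\to\chi_{ij}-i\pi$ in the numerator when $i\ne j$ and $\eta_i=\eta_j$. The constants and $\Lambda$ cancel by eq.~(\ref{w}), leaving
\beq\label{W}
W=-\frac{{\cal B}_g}{2}\ln\frac{M_2}{\lambda}-\frac{{\cal B}_0}{2}\ln\frac{M_2}{M_0}.
\eeq
At $\ell$ loops the full term of order $(s/\bp^2)^\ell$ is $A_0W^\ell/\ell!$. Nothing of this order comes from outside the soft region.

\section{Resummed ghostrahlung}\label{resum}
\subsection{Distribution of the radiated energy}
By eq.~(\ref{allloop}) the quanta are emitted independently, with spectra
\beq\label{dN}
dN_a=\frac1{\bp^2}\frac{d^3k}{(2\pi)^32E}\sum_{ij}\frac{\eta_i\eta_jm_im_j\,w_a}{(u_i\cdot k)(u_j\cdot k)},\qquad k^2=\mu_a^2 .
\eeq
We keep the total radiated energy $\Delta$ fixed in units of $M_2$, so that recoil vanishes in the weak limit. Summing over the number of quanta as in QED~\cite{YFS} gives
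\beq\label{laplace}
\int_0^\infty d\Delta\,e^{-\nu\Delta}\frac{d\sigma}{d\Delta}=\sigma_0\exp\bigg[2\,{\rm Re}\,W+\int e^{-\nu E}\,(dN_g+z\,dN_2+dN_0)\bigg].
\eeq
This is the resummed distribution for any $\Delta/M_2$ and $s/\bp^2$.

After the angular integration $dN_a=b_a(v)\,dE/E$, where $v$ is the velocity of the quantum. The function $b_a$ is linear in $w_a$ and smooth at $v=1$, with $b_a(1)=B_a$. Hence
\beq\label{C}
\int e^{-\nu E}dN_a\;\to\;-B_a\ln(\nu\mu_a)-C_a\qquad\hbox{for }\nu\mu_a\to0 .
\eeq
This defines $C_a$, and linearity gives $C_2=C_g+C_0$, just as $B_2=B_g+B_0$. The regulator $\lambda$ cancels from eq.~(\ref{laplace}).

For $\Delta<M_{0,2}$ only gravitons are emitted. The inverse Laplace transform of $\nu^{-B}$ has integral $\Delta^B/\Gamma(1+B)$, so
\beq\label{low}
\sigma(\Delta)=\sigma_0\,\frac{e^{-C_g}}{\Gamma(1+B_g)}\bigg(\frac{\Delta}{M_2}\bigg)^{B_g}\bigg(\frac{M_0}{M_2}\bigg)^{B_0}.
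\eeq

For $\Delta\gg M_{0,2}$ we insert eq.~(\ref{C}) for all three species. The exponent in eq.~(\ref{laplace}) becomes $-(1+z)[B_2\ln(\nu M_2)+C_2]$. If $z\ge0$ the distribution is positive, and Karamata's Tauberian theorem~\cite{Feller} gives eq.~(\ref{main}). If $z=-1$ the full exponent equals
\beq\label{levy}
\int(e^{-\nu E}-1)\,dN,\qquad dN=dN_g-dN_2+dN_0\sim B_2M^2\frac{dE}{E^3}\quad\hbox{for }E\gg M .
\eeq
The distribution is then absolutely integrable with total weight $\sigma_0$. So $\sigma(\Delta)\to\sigma_0$, again in agreement with eq.~(\ref{main}). Its first moment $\int E\,dN$ is finite and of order $B_2M$.

\subsection{Decay of a heavy scalar}
As an example take the contact decay $S\to\phi_1\phi_2$ at rest, with $M\ll m_{\phi}\ll m_S$. Let $c$ be the cosine of the angle between $\vec k$ and the decay axis. In $J_{\mu\nu}J^{\mu\nu}$ the $S\phi$ and $\phi_1\phi_2$ terms are $\mp2m_S^2/[E^2(1-v^2c^2)]$, and cancel. So $J_{\mu\nu}J^{\mu\nu}=(J^\mu_\mu)^2=m_S^2/E^2$, and
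\beq
dN_a=B_a\,v\,\frac{dE}{E},\qquad (B_g,B_2,B_0)=\Big(1,\frac43,\frac13\Big)\frac{m_S^2}{8\pi^2\bp^2},\qquad C_a=B_a(1+\gamma_{\rm E}-\ln2).
\eeq
Setting $v=0$ for $E<\mu_a$, one has $\int_0^\infty dE\,(1-v)=\pi\mu_a/2$. The mean fraction of energy lost in the norm-weighted distribution is then
\beq
\frac{\langle\Delta\rangle}{m_S}=\frac{\pi B_g}{6}\,\frac{4M_2-M_0}{m_S}=\frac{4f_2-f_0}{48\sqrt2\,\pi}\,\frac{m_S}{\bp}.
\eeq
It vanishes in the weak limit, however large $m_S/\bp$ is.

At one loop, every cut through a ghost line in this decay amplitude lies in a channel $p_i^2=m_i^2$, below its threshold $(m_i+M_2)^2$. So all ghost prescriptions give the same amplitude. At first order in $1/\bp^2$, eq.~(\ref{laplace}) is then the Lee-Wick rate for $z=1$, and the rate with a purely virtual ghost for $z=0$.

\subsection{Discussion}
In Einstein gravity, virtual gravitons with energy up to $\sqrt s$ suppress quiet events by $(\Delta/\sqrt s)^{B_g}$, and hard emission makes up for the loss. In eq.~(\ref{low}) the scale $\sqrt s$ is replaced by $M_2$. Virtual quanta above $M$ cancel, so there is no loss to make up for.

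For $z=-1$ the real quanta above $M$ cancel too. Super-Planckian collisions take place at the Born rate, with nearly all their energy.

For $z\ge0$ the spectrum is $d\sigma/d\Delta\propto\Delta^{b-1}$ with $b=(1+z)B_2$. Extrapolated up to $\sqrt s$, this shape gives a mean loss $b/(1+b)$, the form estimated in~\cite{SSV}. However, the radiative events are added to the quiet ones and do not replace them. The rate exceeds $\sigma_0$ while the lost energy is still a vanishing fraction of $\sqrt s$, and it keeps growing with $\Delta$. Harder emissions can only add to it. So radiation does not restore unitarity bounds. Any cure must come from a change of the amplitudes, such as the Lee-Wick re-scattering considered in~\cite{Strumia26}, which we have not included.

\section{Massless matter}\label{massless}
Massless particles have collinear pinches, so a non-soft power enhancement might reappear in loops. We now compute all singular terms at one loop, for any set of massless scalars with quartic couplings and conformal coupling to gravity. Their physical masses are tuned to zero.

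Let $A$ be an $n$-point tree amplitude at generic incoming momenta, and define
\beq
s_{ij}=2p_i\cdot p_j,\qquad L_{ij}=\ln\frac{-s_{ij}-i0}{M_2^2},\qquad L=\ln\frac{s}{M_2^2},\qquad L_\lambda=\ln\frac{M_2^2}{\lambda^2}.
\eeq
Writing $\doteq$ for equality up to terms that stay finite as $M_2\to0$ at fixed $f_2$, we will find
\beq\label{dipole}
\delta A\doteq\frac{f_2^2}{(4\pi)^2}\bigg[-\frac{L_\lambda}{2M_2^2}\sum_{i<j}s_{ij}L_{ij}+\frac14\sum_{i<j}L_{ij}^2\,(\JJ_{ij}+1)+\frac{n(n-4)}{8}L\bigg]A .
\eeq
Here $\JJ_{ij}$ is the squared angular momentum of the pair $ij$ in its rest frame, with eigenvalues $J(J+1)$. The first term is the massless limit of eq.~(\ref{W}), so there is no collinear power enhancement.

\subsection{Feynman rules and integrals}
By Weyl invariance we can take $g^{\mu\nu}=(e^{-h})^{\mu\nu}$ with traceless $h$. The change of parametrization only adds a constant rescaling of the metric, which has no effect. Terms in the propagator proportional to $k_\mu$ or $\eta_{\mu\nu}$ drop out by the Ward identities. So $g_0$ decouples, and $\Pi^{(2)}$ becomes the unit matrix on traceless tensors. A scalar with momentum $p$ that absorbs $k$ has vertex $-iV/2$, with
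\beq
V^{\mu\nu}(p,k)=\Big[2p^\mu p^\nu+p^\mu k^\nu+k^\mu p^\nu+\tfrac13k^\mu k^\nu\Big]_{\rm traceless}.
\eeq
We factor out $f_2^2/[2(4\pi)^2]$ from all diagrams, and define
\beq
\langle F\rangle=\int\frac{d^4k}{i\pi^2}\frac{F(k)}{(k^2-\lambda^2)(k^2-M_2^2)},\qquad t=k^2,\quad D_i=(p_i+k)^2,\quad D_j=(p_j-k)^2 .
\eeq
The only pinches are $k=0$ and the collinear segments, such as $k=-xp_i$ with $0\le x\le1$. Poles of internal tree propagators are not pinched at generic momenta.

For smooth $F$ one has $\langle F\rangle\doteq L\,F(0)$. With one scalar propagator, partial fractions and a Feynman parameter give the denominators $[(k+xp_i)^2-(1-x)\mu^2]^2$, for $\mu=M_2,\lambda$. Expanding $F$ around $k=-xp_i$ gives
\beq\label{bubble}
\Big\langle\frac F{D_i}\Big\rangle\doteq L\,K_i[F]-\frac{L_\lambda}{M_2^2}\int_0^1dx\,F,\qquad K_i[F]=\frac14\int_0^1dx\,(1-x)\,\Box_kF,
\eeq
with the integrands evaluated on the segment. The scalar triangle with one mass $\mu$ equals $[\pi^2/6-{\rm Li}_2(1+s_{ij}/\mu^2)]/s_{ij}$. Expanding it to order $\mu^2$ gives
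\beq\label{triangle}
\Big\langle\frac{s_{ij}^2}{D_iD_j}\Big\rangle\doteq L_{ij}-\frac{s_{ij}L_\lambda}{M_2^2}\Big(L_{ij}+\frac{L_\lambda}2\Big),\qquad
\Big\langle\frac{s_{ij}\,t}{D_iD_j}\Big\rangle\doteq\frac{L_{ij}^2}{2}.
\eeq

\subsection{Exchange between two legs}
Let $H$ be the off-shell sum of the amputated tree diagrams. The exchange between legs $i$ and $j$ is $\langle\phi/D_iD_j\rangle$, where $\phi=V_i\cdot V_j\,H(p_i+k,p_j-k)$, $V_i=V(p_i,k)$, $V_j=V(p_j,-k)$, and
\beq\label{VV}
V_i\cdot V_j=s_{ij}^2+s_{ij}(t-D_i-D_j)+\frac{t^2+D_i^2+D_j^2}{6}-\frac{t(D_i+D_j)}{3}+\frac{D_iD_j}{4}.
\eeq
We decompose
\beq\label{sud}
k=\frac{t-D_j}{s_{ij}}p_i+\frac{D_i-t}{s_{ij}}p_j+k_\perp,\qquad k_\perp^2=t-\frac{(t-D_j)(D_i-t)}{s_{ij}} .
\eeq
After averaging over the direction of $k_\perp$, $\phi$ is a smooth function of $t,D_i,D_j$.

For $D_i=D_j=0$ the pair is rotated by an angle $\vartheta$, with $t=-s_{ij}\sin^2(\vartheta/2)$. The average multiplies each partial wave of $A$ by $P_J(\cos\vartheta)=1+J(J+1)t/s_{ij}+\cdots$. Therefore
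\beq\label{split}
\phi=s_{ij}^2A+s_{ij}t\,(\JJ_{ij}+1)A+\phi',\qquad\phi'=D_j\alpha+D_i\beta+t^2\gamma,
\eeq
with smooth $\alpha,\beta,\gamma$. Expanding $H$ with eq.~(\ref{sud}) gives the explicit form
\beq
\JJ_{ij}=(p_i-p_j)\cdot\partial+\frac{s_{ij}}4\partial^2-p_i^\mu p_j^\nu\partial_\mu\partial_\nu,\qquad\partial=\frac{\partial}{\partial p_i}-\frac{\partial}{\partial p_j}.
\eeq

The first two terms of $\phi$ are integrated with eq.~(\ref{triangle}). Since $\sum_{i<j}s_{ij}=0$, they give the first two terms of eq.~(\ref{dipole}), plus a single logarithm $\frac12n(n-1)LA$.

The $\gamma$ term is not singular. The $\alpha$ and $\beta$ terms give $L(K_i[\alpha]+K_j[\beta])$, plus power terms that we treat below. To express them through $\phi'$, we extend $K_i$ to integrands singular at $x=0$ by taking the finite part, such that $\int_0^1dx/x=0$ and $\int_0^1dx/x^2=-1$. On the segment $D_j=xs_{ij}$, and
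\beq
(1-x)\,\Box_k(D_iF)=-4\frac{d}{dx}\big[(1-x)^2F\big].
\eeq
So $K_i[D_i\beta/D_j]$ is the $x^0$ coefficient of $(1-x)^2\beta/(xs_{ij})$, while $K_i[t^2\gamma/D_j]=0$. It follows that
\beq\label{overlap}
K_i[\alpha]+K_j[\beta]=K_i[\phi'/D_j]+K_j[\phi'/D_i]-O_{ij},
\eeq
where the overlap of the two segments is
\begin{align}
O_{ij}&=\Big[\partial_{D_i}\partial_{D_j}-\frac2{s_{ij}}(\partial_{D_i}+\partial_{D_j})\Big]\phi\Big|_{t=D_i=D_j=0}\nonumber\\
&=\Big[\frac{s_{ij}}4\partial^2-2p_i^\mu p_j^\nu\partial_\mu\partial_\nu+3(p_i-p_j)\cdot\partial+\frac{17}4\Big]H .
\end{align}

\subsection{Collinear terms}
These are fixed by a Ward identity, as in gauge theories~\cite{Denner}. The diagrams with exactly one end of the gravi-ghost on leg $i$ sum to $\langle V_i\cdot{\cal M}_i/D_i\rangle$, where
\beq
{\cal M}_i^{\mu\nu}=\sum_{j\ne i}\frac{V_j^{\mu\nu}}{D_j}H+H^{\mu\nu}
\eeq
is traceless and $H^{\mu\nu}$ collects the attachments to internal lines.

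Under the reparametrizations that keep $h$ traceless, a scalar is a density of weight $1/4$. Hence $k_\mu H^{\mu\nu}=\sum_l(q_l-k/4)^\nu H(q_l-k)$, where $q_l$ are the scalar momenta entering $H^{\mu\nu}$. Since $k_\mu V_j^{\mu\nu}=-D_j(p_j-k/4)^\nu$, all terms with $l\ne i$ cancel, and
\beq\label{ward}
k_\mu{\cal M}_i^{\mu\nu}=\big(p_i+\tfrac34k\big)^\nu A .
\eeq
With $q=k+xp_i$, the vertex is, up to a trace,
\beq
V_i^{\mu\nu}=\frac{2}{x^2}q^\mu q^\nu+\Big(1-\frac2x\Big)(p_i^\mu k^\nu+k^\mu p_i^\nu)+\Big(\frac13-\frac2{x^2}\Big)k^\mu k^\nu .
\eeq
On the segment $q=0$, eq.~(\ref{ward}) and tracelessness then give
\beq\label{coll}
V_i\cdot{\cal M}_i=0,\qquad\Box_k(V_i\cdot{\cal M}_i)=\Big(2-\frac{12}{x^2}\Big)A,\qquad K_i[V_i\cdot{\cal M}_i]=\frac{13}4A .
\eeq

From this we must remove the first two terms of eq.~(\ref{split}), divided by $D_j$, which are already counted. Their value on the segment is $\sum_js_{ij}A/x=0$. Together with the first relation in eq.~(\ref{coll}), this shows that the power terms of eq.~(\ref{bubble}) cancel.

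For the logarithms we use $\Box_k(1/D_j)=0$ and $\Box_k(t/D_j)=4/(xs_{ij})$. The removed integrand of $K_i$ is then $\sum_j(\JJ_{ij}+1)A\,(1-x)/x$. What remains is a smooth function plus a total derivative, and has no $1/x$ term. Comparing with eq.~(\ref{coll}) gives the sum rule
\beq\label{sumrule}
\sum_{j\ne i}(\JJ_{ij}+1)A=3A .
\eeq
The finite part of $\int_0^1dx\,(1-x)/x$ is $-1$. So the collinear logarithm is $(\frac{13}4+3)LA=\frac{25}4LA$ for each leg.

\subsection{Soft terms and self-energies}
The function $H$ is Lorentz invariant and homogeneous of degree $\kappa=4-n$. Let $\partial_i=\partial/\partial p_i$ and $X=\sum_{ij}p_i^\mu p_j^\nu\partial_{j\mu}\partial_{i\nu}H$. Momentum conservation gives
\begin{align}
\sum_{i<j}(p_i-p_j)\cdot\partial H&=n\kappa A,\nonumber\\
\sum_{i<j}p_i^\mu p_j^\nu\partial_\mu\partial_\nu H&=-\tfrac12\big[X+\kappa(\kappa-1)A\big],\\
\sum_{i<j}\frac{s_{ij}}4\partial^2H&=-\tfrac12\sum_{ij}(p_i\cdot p_j)\,\partial_i\cdot\partial_jH=-\tfrac12\big[X+3\kappa A\big].\nonumber
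\end{align}
The last step uses the symmetry of $\sum_ip_{i\mu}\partial_{i\nu}H$ in $\mu,\nu$. Hence
\beq
\sum_{i<j}O_{ij}=\frac X2+\Big[\kappa^2-\frac52\kappa+3n\kappa+\frac{17}8n(n-1)\Big]A .
\eeq

Diagrams with both ends on internal lines are singular only at $k=0$. There they describe $H$ in a constant metric, $\exp(-\frac12h^{\mu\nu}G_{\mu\nu})H$, where $G_{\mu\nu}$ is the symmetric traceless part of $\sum_ip_{i\mu}\partial_{i\nu}$. In our units the contraction of two $h$ is $4L$ times the unit matrix. These diagrams thus give
\beq
\frac L2\,G^{\mu\nu}G_{\mu\nu}H=\frac L2\Big[X+\Big(4\kappa-\frac{\kappa^2}4\Big)A\Big].
\eeq
Subtracting $L\sum O_{ij}$, the off-shell quantity $X$ cancels, leaving $-(\frac14n^2+\frac{43}8n)LA$.

The self-energy of an external leg is $\langle V\cdot V/D\rangle$, with $D=(p+k)^2$ and
\beq
V\cdot V=\frac7{12}(D^2+p^4)+\frac{11}6Dp^2-\frac23t(D+p^2)+\frac{t^2}6 .
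\eeq
The singular part of its term linear in $p^2$ is $(\frac7{12}+\frac{11}6-\frac23)L=\frac74L$. The seagull vertex $\frac14(h^2)^{\mu\nu}\partial_\mu\phi\,\partial_\nu\phi$ adds $-\frac92L$. Each leg contributes half of the sum, that is $-\frac{11}8LA$.

Collecting all single logarithms, we obtain
\beq
\frac{n(n-1)}2+\frac{25}4n-\frac{n^2}4-\frac{43}8n-\frac{11}8n=\frac{n(n-4)}4 .
\eeq
Restoring the factor $f_2^2/[2(4\pi)^2]$ completes the derivation of eq.~(\ref{dipole}).

\subsection{A check and an interpretation}
For $n=4$, $H$ is a constant quartic coupling $\lambda_S$. The terms of degree four in eq.~(\ref{VV}) give an ultra-violet logarithm with coefficient $\frac12-\frac23+\frac14=\frac1{12}$ for each of the 6 pairs. Adding the four legs gives $\frac12-\frac{11}2=-5$. This reproduces the known term $5f_2^2\lambda_S$ in $(4\pi)^2d\lambda_S/d\ln\bar\mu$~\cite{agravity}.

Eq.~(\ref{dipole}) has a group-theoretical meaning. The Casimir of the conformal group, $\Delta(\Delta-4)+J(J+2)$ for scaling dimension $\Delta$ and spin $J$, equals $-3$ for one scalar. For a pair with spin $J$ one has $\Delta=J+2$, and the Casimir equals $2[J(J+1)+1]-6$. Thereby
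\beq
\JJ_{ij}+1=\mathbb T_i\cdot\mathbb T_j,
\eeq
where $\mathbb T_i$ are the conformal generators of leg $i$. The double logarithms have the dipole form familiar from QCD~\cite{Catani}, and eq.~(\ref{sumrule}) is the analogue of colour conservation. They depend on the process, as found for the spin-0 logarithms in~\cite{SSVitti}, but here only through a universal operator acting on the tree amplitude. The leading term is $\frac38nf_2^2L^2A/(4\pi)^2$.

\section{Conclusions}\label{end}
We summed the power-like IR enhancements of 4-derivative gravity, at small dimensionless couplings and arbitrary $s/\bp^2$. For massive matter the loop corrections reduce to the exponential of eq.~(\ref{W}), which is cut off at the ghost mass. The resulting energy distribution is eq.~(\ref{laplace}).

With Feynman amplitudes, ghostrahlung does not downgrade super-Planckian collisions. If ghosts are weighted with their norm, the enhancement cancels and the Born rate is recovered. The same cancellation holds at tree level for any number of hard gravi-ghosts. If ghosts are counted positively or omitted, radiation increases the rate.

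For massless conformal scalars the one-loop power term is again purely soft. The remaining logarithms are given for any number of legs by eq.~(\ref{dipole}).

We have not derived the all-loop result for matter lighter than the ghost, nor the logarithms for external particles with spin. Nor have we addressed the probabilistic meaning of the indefinite norm, or the Lee-Wick and fakeon amplitudes at higher orders. Eq.~(\ref{main}) shows what such prescriptions must achieve: they have to remove a growth of the rate that is exponential in $s/\bp^2$.

\end{document}
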